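# The Q-sequence conjecture and a duality theorem for quasilength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hochster and Huneke that every system of parameters of a Noetherian local ring is a Q-sequence. We then characterize Q-sequences in arbitrary commutative rings, by showing that stable quasilength is the maximum of the normalized Sylvester rank functions. It follows that the Q-sequence property is local, that it is unchanged on passing to a sequence of the same length with the same radical, and that every Q-sequence is regular on some module. We also classify Q-sequences in regular rings and show that forcing algebras for extended plus closure are robust.

## 1. Introduction

Let $S$ be a commutative ring and let $x=x_1,\dots,x_d$, with $d\ge1$, generate a proper ideal $I$. Put $I^{[t]}=(x_1^t,\dots,x_d^t)$. Let $\mathcal T$ be the category of finitely generated $S$-modules killed by a power of $I$.

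The *quasilength* $\mathcal L(M)=\mathcal L_I(M)$ of $M\in\mathcal T$ is the least number of factors in a filtration of $M$ whose factors are quotients of $S/I$. Always $\mathcal L(S/I^{[t]})\le t^d$, and $x$ is a *Q-sequence* if equality holds for all $t$. An algebra over a Noetherian local ring $R$ is *robust* if every system of parameters of $R$ becomes a Q-sequence in it.

### Previous results

Hochster and Huneke [HH] conjectured that every system of parameters is a Q-sequence. They proved this in equal characteristic and in dimension at most two. Strahan [St] obtained further cases in mixed characteristic. Hochster and Strahan [HS] proved the conjecture for rings with a weakly lim Cohen–Macaulay sequence, and record it as open even in dimension three.

The existence of weakly lim Cohen–Macaulay sequences is itself open. Anghel and Chindea [AC] have shown that lim Cohen–Macaulay sequences need not exist in mixed characteristic.

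Hochster and Zhang [HZ] computed $\lim_t \mathcal L(M/I^{[t]}M)/t^d$ for parameters in equal characteristic. They also proved that forcing algebras for tight closure are robust in characteristic $p$.

### New results

**Theorem A.** *Every system of parameters of every Noetherian local ring is a Q-sequence.*

The proof is short. It runs the tensor product argument of [HS] with the perfectoid Hilbert–Kunz multiplicity of Cai, Lee, Ma, Schwede and Tucker [CLMST], whose theorem is the deep input. Most of this paper shows that an argument of this kind accounts for *all* Q-sequences, and draws consequences.

A *rank function* is an isomorphism-invariant function $\rho:\mathcal T\to[0,\infty)$ that is additive on direct sums and satisfies
$$\rho(M'')\le\rho(M)\le\rho(M')+\rho(M'')\tag{1}$$
for every exact sequence $M'\to M\to M''\to0$ in $\mathcal T$. This is the notion of a Sylvester module rank function [Sc], adapted to $\mathcal T$. We call $\rho$ *Cohen–Macaulay for $x$* if
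$$\rho(S/I^{[t]})=t^d\rho(S/I)>0\quad\text{for all }t.$$
The *stable quasilength* is $\sigma(M)=\lim_n\mathcal L(M^{n})/n$, where $M^n$ is the direct sum of $n$ copies of $M$. The limit exists by subadditivity.

**Theorem B.** *Let $S$ be any commutative ring. For every $M\in\mathcal T$,*
$$\sigma(M)=\max\{\rho(M):\rho\text{ a rank function with }\rho(S/I)=1\}.\tag{2}$$
*Moreover, the following are equivalent:*

- *(i) $x$ is a Q-sequence;*
- *(ii) $\mathcal L\big((S/I^{[t]})^n\big)=nt^d$ for all $n,t\geq1$;*
- *(iii) some rank function is Cohen–Macaulay for $x$.*

A weakly lim Cohen–Macaulay sequence $(M_n)$ gives a rank function as in (iii), namely an ultralimit of the functions $N\mapsto\operatorname{length}(N\otimes M_n)/\operatorname{length}(M_n/IM_n)$. So Theorem B replaces the sufficient condition of [HS] by a necessary and sufficient one.

When we say that a sequence $y$ is regular on a module $B$, we include the condition $(y)B\ne B$.

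**Theorem C.** *Let $x$ be a Q-sequence in any commutative ring $S$.*

- *(a) Every sequence $y=y_1,\dots,y_d$ with $\sqrt{(y)}=\sqrt I$ is a Q-sequence. In fact, a rank function that is Cohen–Macaulay for $x$ is Cohen–Macaulay for $y$.*
- *(b) There is an $S$-module on which every such $y$ is a regular sequence.*
- *(c) There is a prime $P\supseteq I$ such that $x$ is a Q-sequence in $S_P$.*

In particular, robustness can be tested on a single system of parameters.

**Theorem D.** *If $S$ is a regular Noetherian ring, the following are equivalent:*

- *(i) $x$ is a Q-sequence;*
- *(ii) $x$ is regular on some $S$-module;*
- *(iii) $I$ has a minimal prime of height $d$.*

For example, this recovers the fact, asked about in [HH] and proved in [HZ, §4], that $XU,\ YV,\ XV+YU$ is not a Q-sequence in $k[X,Y,U,V]$.

**Theorem E.** *Let $(R,\mathfrak m)$ be a complete Noetherian local domain of positive dimension, with absolute integral closure $R^+$. Then $R^+$ is robust.*

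*Let $J=(f_1,\dots,f_m)\subseteq R$ and $u\in R$. Suppose that some nonzero $c\in R$ satisfies*
$$c^{1/n}u\in(J+\mathfrak m^N)R^+\quad\text{for all }n,N\ge1.\tag{3}$$
*Then the forcing algebra $R[Z_1,\dots,Z_m]/(u-\sum f_iZ_i)$ is robust.*

In mixed characteristic, (3) holds for every $u$ in Heitmann's full extended plus closure $J^{\mathrm{epf}}$ [He], which is defined by (3) with $(p^N)$ in place of $\mathfrak m^N$. Thus the robust closure of [HZ] contains $J^{\mathrm{epf}}$. In characteristic $p$, (3) holds for $u$ in the tight closure of $J$, and we recover the theorem of [HZ] for complete domains.

We do not decide whether robust closure equals extended plus closure, or whether (ii) implies (i) in Theorem D for singular rings.

## 2. Rank functions and the proof of Theorem A

Quasilength satisfies (1), is at least the minimal number of generators, and does not increase under extension of scalars [HH, §1]. In particular, $x$ is a Q-sequence if its image in some $S$-algebra is one.

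Applying (1) along a filtration shows that every rank function satisfies
$$\rho(M)\le\mathcal L(M)\,\rho(S/I).\tag{4}$$
This proves (iii)⇒(ii) in Theorem B, and (ii)⇒(i) is trivial.

We use the following results of [CLMST]. Let $D$ be a complete Noetherian local domain of mixed characteristic with perfect residue field $k$. Choose a subring $A=W(k)[[z_2,\dots,z_d]]$ over which $D$ is finite. Let $A_\infty$ be the $p$-adic completion of $A[p^{1/p^\infty},z_2^{1/p^\infty},\dots,z_d^{1/p^\infty}]$, and let $T=(D\otimes_AA_\infty)_{\mathrm{perfd}}$.

- **(P1)** [CLMST, §2.2] Faltings' normalized length $\lambda_\infty$ is defined on $A_\infty$-modules killed by a power of $\mathfrak m_A$. It takes values in $[0,\infty]$ and is additive on short exact sequences.
- **(P2)** [CLMST, Corollary 4.0.17] If $\mathfrak q$ is generated by a system of parameters of $D$, then $\lambda_\infty(T/\mathfrak qT)$ equals the Hilbert–Samuel multiplicity $e(\mathfrak q)$.

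**Proof of Theorem A.** Let $x$ be a system of parameters of $R$. Choose a flat local extension of Noetherian rings whose closed fibre is an algebraically closed field. Complete it and kill a minimal prime of maximal dimension. This gives a map $R\to D$, where $D$ is a complete local domain with algebraically closed residue field and $x$ is a system of parameters of $D$. It suffices to treat $D$.

If $D$ contains a field, apply [HH, Theorem 4.7]. Otherwise put
$$\rho(M)=\lambda_\infty(M\otimes_DT)$$
for $D$-modules $M$ of finite length. By (P1) and right exactness of tensor products, $\rho$ is additive on direct sums and satisfies (1), hence (4). By (P2),
$$t^de(I)=e(I^{[t]})=\rho(D/I^{[t]})\le\mathcal L(D/I^{[t]})\,e(I).$$
Since $0<e(I)<\infty$, the theorem follows. ∎

We record two lemmas over an arbitrary ring $S$. For $a\in\mathbb Z_{>0}^d$, write $(x^a)=(x_1^{a_1},\dots,x_d^{a_d})$.

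**Lemma 2.1.** *If a rank function satisfies $\rho(S/I^{[t]})=t^d\rho(S/I)$, then $\rho(S/(x^a))=a_1\cdots a_d\,\rho(S/I)$ whenever all $a_i\le t$.*

*Proof.* Adjoining monomials in order of decreasing degree, as in [HH, Remark 3.7], gives
$$\mathcal L(S/(x^a))\le a_1\cdots a_d,\qquad \mathcal L((x^a)/I^{[t]})\le t^d-a_1\cdots a_d .$$
By (4), these give upper bounds for $\rho(S/(x^a))$ and $\rho((x^a)/I^{[t]})$ whose sum is $\rho(S/I^{[t]})$. By (1), both bounds are equalities. ∎

**Lemma 2.2.** *Suppose that $\gamma,v_1,\dots,v_h\in S$ satisfy*
$$\gamma Iv_j\subseteq(v_1,\dots,v_{j-1})+I^{[t]}\ \text{ for all }j,\qquad\gamma\in(v_1,\dots,v_h)+I^{[t]}.$$
*Then every rank function satisfies*
$$\rho(S/I^{[t]})\le h\,\rho(S/I)+(h+1)\,\rho\big(S/(I^{[t]}+\gamma S)\big).$$

*Proof.* Put $\Lambda=S/I^{[t]}$. The ideals $(v_1,\dots,v_j)\Lambda$ filter $\Lambda$. The first $h$ factors are quotients of $\Lambda/\gamma I\Lambda$, and the top factor is a quotient of $\Lambda/\gamma\Lambda$. Now apply (1) to this filtration and to the exact sequence
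$$S/I\xrightarrow{\gamma}\Lambda/\gamma I\Lambda\to\Lambda/\gamma\Lambda\to0.\qquad∎$$

## 3. Duality: the proof of Theorem B

Put $U=S/I$. The function $\sigma$ satisfies (1), and
$$\sigma\le\mathcal L,\qquad\sigma(M^n)=n\sigma(M),\qquad\sigma(U)=1.$$
It need not be additive on direct sums. The key point is that splitting an extension nevertheless cannot decrease it.

**Lemma 3.1.** *If $0\to M'\to M\to M''\to0$ is exact with terms in $\mathcal T$, then $\sigma(M\oplus Y)\le\sigma(M'\oplus M''\oplus Y)$ for all $Y\in\mathcal T$.*

*Proof.* Replacing $M'$ and $M$ by $M'\oplus Y$ and $M\oplus Y$, we may assume $Y=0$. Filter $M^n$ by
$$F_k=M^k\oplus M'\oplus0^{\,n-k-1},\qquad0\le k\le n-1.$$
Then $F_0\cong M'$, $F_k/F_{k-1}\cong M''\oplus M'$ for $k\geq1$, and $M^n/F_{n-1}\cong M''$. Hence
$$\mathcal L(M^n)\le\mathcal L(M')+(n-1)\mathcal L(M'\oplus M'')+\mathcal L(M'').$$
Since $\sigma$ satisfies (1), the same inequality holds with $\sigma$ in place of $\mathcal L$. Divide that inequality by $n$ and let $n\to\infty$. ∎

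**Proof of (2).** If $\rho(U)=1$, applying (4) to $M^n$ gives $\rho(M)\le\sigma(M)$. For the converse we use the method of states on preordered groups; compare [GH, HL].

Write $M\preceq N$ if $\sigma(M\oplus Y)\le\sigma(N\oplus Y)$ for all $Y\in\mathcal T$. This is a preorder compatible with direct sums. For an exact sequence $M'\to M\to M''\to0$ we have
$$M''\preceq M\preceq M'\oplus M'',\tag{5}$$
by (1) for $\sigma$ and by Lemma 3.1 applied to the image of $M'$ in $M$.

Let $G$ be the group completion of the monoid of isomorphism classes of $\mathcal T$ under direct sum. Let $G^+$ be the submonoid $\{[N]-[M]:M\preceq N\}$, and put $u=[U]$.

*Claim. If $[N]-[M]\in G^+$, then $\sigma(M)\le\sigma(N)$.*

Write $[N]-[M]=[P]-[Q]$ with $Q\preceq P$. Then $N\oplus Q\oplus X\cong M\oplus P\oplus X$ for some $X$. With $Z=Q\oplus X$ we get $M\oplus Z\preceq N\oplus Z$. Replacing one copy of $M$ at a time gives $M^k\oplus Z\preceq N^k\oplus Z$. Therefore $k\sigma(M)\le k\sigma(N)+\sigma(Z)$ for all $k$, which proves the claim.

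In particular, $au\in G^+$ forces $a\ge0$. By (5), both $[M]$ and $\mathcal L(M)u-[M]$ lie in $G^+$. So for each $g\in G$ there is an integer $c$ with $cu\pm g\in G^+$. Define
$$q(g)=\inf\{a/b:\ a\in\mathbb Z,\ b\in\mathbb Z_{>0},\ au-bg\in G^+\}.$$
If $au-bg\in G^+$, adding $b(cu+g)$ shows that $a+bc\ge0$. Thus $-c\le q(g)\le c$, and $q(0)=0$. Directly from the definition, $q$ is subadditive and $q(ng)=nq(g)$ for $n\ge1$. Hence $q$ induces a sublinear function on $G\otimes\mathbb Q$.

Fix $M\in\mathcal T$. The Hahn–Banach theorem, for real-valued functionals on a $\mathbb Q$-vector space, gives an additive map $\rho:G\to\mathbb R$ with $\rho\le q$ and $\rho([M])=q([M])$.

For $g\in G^+$ we have $q(-g)\le0$, so $\rho(g)\ge0$. By (5), $\rho$ is therefore a rank function. Since $q(u)\le1$ and $q(-u)\le-1$, we have $\rho(u)=1$. Finally, if $au-b[M]\in G^+$, then $a\ge0$ and the claim gives $b\sigma(M)\le a$. So $\rho(M)=q([M])\ge\sigma(M)$. ∎

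**Lemma 3.2.** *If $x$ is a Q-sequence, then $\sigma(S/I^{[t]})=t^d$ for all $t$.*

*Proof.* Put $N=S/I^{[t]}$. We must show $\sigma(N)\ge t^d$.

Suppose $d\ge2$. Given $\varepsilon>0$, choose $C\geq0$ such that $\mathcal L(N^n)\le(\sigma(N)+\varepsilon)n+C$ for all $n$. Filter $S/I^{[st]}$ by the powers of $I^{[t]}$. The $k$-th factor is a quotient of $N^{n_k}$, where $n_k$ counts the vectors in $\{0,\dots,s-1\}^d$ with coordinate sum $k$. At most $ds$ of the $n_k$ are nonzero, and they sum to $s^d$. Hence
$$(st)^d=\mathcal L(S/I^{[st]})\le(\sigma(N)+\varepsilon)s^d+Cds.$$
Divide by $s^d$, let $s\to\infty$, and then let $\varepsilon\to0$.

Suppose $d=1$, and let $h=\mathcal L(N^n)$. Then $N^n$ has $h$ generators satisfying a triangular system of relations with $x$ on the diagonal. So $x^h\in\operatorname{Fitt}_0(N^n)=(x^{nt})$. If $h<nt$, then $(x^h)=(x^{h+1})$, whence $\mathcal L(S/(x^{h+1}))\le h$, a contradiction. ∎

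**Proof of (i)⇒(iii) in Theorem B.** By (4), the rank functions with $\rho(U)=1$ form a closed subset of the compact space $\prod_{[M]}[0,\mathcal L(M)]$. Let $K_t$ be the closed subset of those with $\rho(S/I^{[t]})=t^d$. It is nonempty by (2) and Lemma 3.2, and $K_{t+1}\subseteq K_t$ by Lemma 2.1. Any element of $\bigcap_tK_t\neq\emptyset$ is Cohen–Macaulay for $x$. ∎

We can now remove the equal characteristic hypothesis from the formula of [HZ, §3], following their reduction.

**Corollary 3.3.** *Let $x$ be a system of parameters of a Noetherian local ring $R$, and let $M$ be a finitely generated module. Let $r$ be the maximum of $\dim_{\kappa(P)}M\otimes\kappa(P)$ over the primes $P$ with $\dim R/P=d$. Then*
$$rt^d\le\mathcal L(M/I^{[t]}M)\le rt^d+O(t^{d-1}).$$

*Proof.* Put $f_M(t)=\mathcal L(M/I^{[t]}M)$. If $\dim C<d$, then $f_C(t)\le\operatorname{length}(C/I^{dt}C)=O(t^{d-1})$.

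Semilocalizing at the primes in the statement gives a product of Artinian local rings, over which $M$ has $r$ generators. So there is a map $R^r\to M$ whose cokernel has dimension less than $d$. This gives the upper bound.

If $P$ attains the maximum, there is a map $M\to(R/P)^r$ whose cokernel has dimension less than $d$. Theorems A and B for $R/P$ give $rt^d\le f_M(t)+O(t^{d-1})$. The monomial filtration gives $f_M(st)\le s^df_M(t)$. Replace $t$ by $st$ in the first inequality, divide by $s^d$, and let $s\to\infty$. ∎

## 4. From rank functions to modules: the proof of Theorem C

We use Crawley-Boevey's idea of viewing a rank function as an additive function on a functor category [CB].

Let $\mathcal A$ be the category of finitely presented additive functors from $\mathcal T$ to abelian groups, and put $h_M=\operatorname{Hom}_S(M,-)$. Since $\mathcal T$ has cokernels, $\mathcal A$ is abelian, with kernels and cokernels computed pointwise [Au]. It is essentially small and $S$-linear. Every $F\in\mathcal A$ has a projective resolution
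$$0\to h_{M''}\to h_M\to h_{M'}\to F\to0$$
coming from an exact sequence $M'\to M\to M''\to0$.

Given a rank function $\rho$, put
$$\ell(F)=\rho(M')-\rho(M)+\rho(M'')\ge0.$$
This is well defined by the lemmas of Schanuel and Yoneda. It is additive on short exact sequences by the horseshoe lemma, and $\ell(h_M)=\rho(M)$. Conversely, any additive function $\mathcal A\to[0,\infty)$ gives a rank function by evaluation on the $h_M$.

**Proposition 4.1.** *For every rank function $\rho$ there is an $I$-power torsion module $W$ with the following properties. Let $J,J'$ be finitely generated ideals containing a power of $I$, and let $c\in S$ satisfy $cJ'\subseteq J$.*

1. *$(0:_WJ)=0$ if and only if $\rho(S/J)=0$.*
2. *The map $c:(0:_WJ)\to(0:_WJ')$ is onto if and only if*
$$\rho(S/J)=\rho(S/J')+\rho(S/(J+cS)).$$

*Proof.* The functors with $\ell(F)=0$ form a Serre subcategory of $\mathcal A$. The quotient is an essentially small abelian category, so it has a faithful exact functor to abelian groups [Fr, Chapter 7]. We obtain an exact functor $\Phi$ on $\mathcal A$ such that $\Phi(F)=0$ if and only if $\ell(F)=0$. The action of $S$ on $F$ makes $\Phi(F)$ an $S$-module.

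The functor $H(M)=\Phi(h_M)$ is contravariant, $S$-linear and left exact. Let $W$ be the increasing union of the modules $H(S/I^{[t]})$. If $I^{[t]}\subseteq J$, apply $H$ to a presentation
$$(S/I^{[t]})^m\to S/I^{[t]}\to S/J\to0.$$
This identifies $H(S/J)$ with the annihilator of $J$ in $H(S/I^{[t]})$ for all large $t$, and hence with $(0:_WJ)$. This proves the first assertion.

Under these identifications, $H$ sends $c:S/J'\to S/J$ to multiplication by $c$. The cokernel of this multiplication is $\Phi(F)$, where $F=\operatorname{coker}(h_{S/J}\to h_{S/J'})$. The second assertion follows because
$$\ell(F)=\rho(S/J')-\rho(S/J)+\rho(S/(J+cS)).\qquad∎$$

We need a standard fact about grade [BH, §9.1].

- **(G)** For a finite sequence $y$ and any module $B$, the least $j$ for which the Koszul cohomology $H^j(y;B)$ is nonzero depends only on $\sqrt{(y)}$ and $B$.

Call $y=y_1,\dots,y_d$ *coregular* on $W$ if $y_i$ acts surjectively on $(0:_W(y_j)_{j\in\Sigma})$ for all $\Sigma\subseteq\{1,\dots,d\}$ and $i\notin\Sigma$. Write $W^\vee=\operatorname{Hom}_{\mathbb Z}(W,\mathbb Q/\mathbb Z)$.

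**Lemma 4.2.** *If $x$ is coregular on an $I$-power torsion module $W$, then so is every $y=y_1,\dots,y_d$ with $\sqrt{(y)}=\sqrt I$.*

*Proof.* We first show that such a $y$ is coregular if and only if $H^j(y;W)=0$ for all $j>0$. For a subsequence $y'$ omitting $y_i$ there is a long exact sequence
$$\cdots\to H^j(y',y_i;W)\to H^j(y';W)\xrightarrow{\pm y_i}H^j(y';W)\to H^{j+1}(y',y_i;W)\to\cdots.$$
Coregularity gives the vanishing by induction on the length of $y'$.

Conversely, suppose $H^j(y',y_i;W)=0$ for all $j>0$. Then $y_i$ is surjective on $H^0(y';W)$ and injective on $H^j(y';W)$ for $j>0$. The latter modules are $y_i$-power torsion, so they vanish. Descending induction gives coregularity.

Finally, $H^j(y;W)^\vee\cong H^{d-j}(y;W^\vee)$. So $y$ is coregular if and only if $H^i(y;W^\vee)=0$ for all $i<d$. Apply (G). ∎

**Proof of Theorem C(a).** Let $\rho$ be Cohen–Macaulay for $x$; one exists by Theorem B. Take $W$ as in Proposition 4.1. For $a\in\mathbb Z_{>0}^d$ and an index $i$, let $a'$ be $a$ with its $i$-th entry replaced by $1$, and let $e_i$ be the $i$-th unit vector. For any $y$ as in the theorem, the map
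$$y_i:(0:_W(y^{a+e_i}))\to(0:_W(y^a))\tag{6}$$
is onto if and only if
$$\rho(S/(y^{a+e_i}))=\rho(S/(y^a))+\rho(S/(y^{a'})).\tag{7}$$

For $y=x$, equation (7) holds by Lemma 2.1. Apply (6) with $a_j=1$ for $j\in\Sigma$ and with the other entries arbitrarily large. Since $W$ is $I$-power torsion, this shows that $x$ is coregular on $W$.

For general $y$, Lemma 4.2 shows that the sequence consisting of $y_i$ and the $y_j^{a_j}$ with $j\ne i$ is coregular. Hence (6) is onto, and (7) holds for all $a$ and $i$. By induction,
$$\rho(S/(y^a))=a_1\cdots a_d\,\rho(S/(y)).$$
The category $\mathcal T$ is the same for $x$ and $y$. So (4) for $y$ gives $0<\rho(S/I)\le\mathcal L_{(y)}(S/I)\,\rho(S/(y))$. Thus $\rho$ is Cohen–Macaulay for $y$, and $y$ is a Q-sequence. ∎

**Proof of Theorem C(b).** Take $B=W^\vee$. Then
$$B/(y_1,\dots,y_k)B\cong(0:_W(y_1,\dots,y_k))^\vee.$$
For $k<d$, coregularity makes $y_{k+1}$ injective on this module. For $k=d$, the module is nonzero by Proposition 4.1(1). ∎

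**Proof of Theorem C(c).** Keep $\rho$ and its additive function $\ell$. For $f\in S$ put
$$\ell_f(F)=\lim_n\ell(f^nF)=\ell(F)-\lim_n\ell(F/f^nF).$$
We check that $\ell_f$ is additive. Let $0\to F'\to F\to F''\to0$ be exact, and write $F''[f^n]$ for the kernel of $f^n$ on $F''$. By the snake lemma, it suffices to show that the connecting maps $\delta_n:F''[f^n]\to F'/f^nF'$ satisfy $\ell(\operatorname{im}\delta_{2n})\to0$. The map $\delta_{2n}$ sends $F''[f^n]$ into $f^nF'/f^{2n}F'$. Therefore
$$\ell(\operatorname{im}\delta_{2n})\le\big(\ell(F''[f^{2n}])-\ell(F''[f^n])\big)+\big(\ell(f^nF')-\ell(f^{2n}F')\big).$$
Both differences tend to zero, since bounded monotone sequences converge.

As $0\le\ell_f\le\ell$, both $\rho_f(M)=\ell_f(h_M)$ and $\rho-\rho_f$ are rank functions. Each satisfies (4), and their sum is Cohen–Macaulay for $x$. Hence
$$\rho_f(S/I^{[t]})=t^d\rho_f(S/I)\quad\text{for all }t.$$
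Also, $\rho_f$ vanishes on modules killed by a power of $f$.

Suppose (c) fails. Then for every prime $P$, some $S_P/I^{[t]}S_P$ has quasilength $h<t^d$; here $h=0$ if $I\not\subseteq P$. Clearing denominators gives the hypotheses of Lemma 2.2 with $\gamma=f$ for some $f\notin P$. Applied to $\rho_f$, the lemma gives $t^d\rho_f(S/I)\le h\rho_f(S/I)$. So $\rho_f(S/I)=0$.

Finitely many such elements $f_1,\dots,f_m$ generate the unit ideal. Then $h_{S/I}=\sum_if_i^nh_{S/I}$ for every $n$. Taking $\ell$ and letting $n\to\infty$ gives $\rho(S/I)\le\sum_i\rho_{f_i}(S/I)=0$, a contradiction. ∎

## 5. Regular rings and forcing algebras

**Proof of Theorem D.** The implication (iii)⇒(i) follows from Theorem A by localization, and (i)⇒(ii) is Theorem C(b).

Assume that $x$ is regular on $B$. Then $H^i_I(B)=0$ for $i\ne d$, and $V=H^d_I(B)$ is nonzero because it contains $B/IB$. If $C$ is killed by $I$, the Čech complex on $x$ gives $C\otimes^{\mathbf L}V\simeq(C\otimes^{\mathbf L}B)[d]$. Hence
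$$\operatorname{Tor}^S_i(V,C)=0\quad\text{for }i<d.\tag{8}$$

Localize at a minimal element of $\operatorname{Supp}V$. Now $(S,\mathfrak n,k)$ is regular local, say of dimension $n$, and $I\subseteq\mathfrak n$. The module $V$ is nonzero and $\mathfrak n$-power torsion.

Let $Q$ be a minimal prime of $I$, of height $h$. By Theorems A and C(b), there is an $S/Q$-module $C$ on which a system of parameters of $S/Q$ is regular. (If $Q=\mathfrak n$, take $C=k$.) For a regular system of parameters $z$ of $S$ we have
$$\operatorname{Tor}^S_i(k,C)\cong H^{n-i}(z;C).$$
By (G) over $S/Q$, this is zero for $i>h$ and nonzero for $i=h$.

It follows that $\operatorname{Tor}^S_{h+1}(-,C)$ vanishes on all $\mathfrak n$-power torsion modules. An embedding $k\hookrightarrow V$ therefore embeds $\operatorname{Tor}^S_h(k,C)\ne0$ in $\operatorname{Tor}^S_h(V,C)$. By (8), $h\ge d$. Krull's height theorem gives $h=d$. ∎

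**Proof of Theorem E.** Fix a system of parameters $x$ of $R$ and an integer $t\geq1$.

A filtration of $R^+/I^{[t]}R^+$ with $h$ cyclic factors killed by $I$ is described by finitely many elements and equations. So a filtration with $h$ such factors exists over some module-finite extension domain $R'$ of $R$. Since $R$ is complete, $R'$ is local, and $x$ is a system of parameters of $R'$. Theorem A gives $h\ge t^d$. Thus $R^+$ is robust.

By Theorem B there is a rank function $\rho$ over $R^+$ that is Cohen–Macaulay for $x$, with $\rho(R^+/IR^+)=1$. Multiplying $c$ by a nonzero element of $\mathfrak m$, we may assume $c\in\mathfrak m$. Extend $c$ to a system of parameters $c,y_2,\dots,y_d$ of $R$ with all $y_j\in I^{[t]}$, and put $\kappa=\rho(R^+/(c,y_2,\dots,y_d))$.

By Theorem C(a), $\rho$ is Cohen–Macaulay for $c^{1/n},y_2,\dots,y_d$. So Lemma 2.1 gives, for all positive integers $E$ and $n$,
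$$\rho\big(R^+/(I^{[t]}R^++c^{E/n}R^+)\big)\le\rho\big(R^+/(c^{E/n},y_2,\dots,y_d)\big)=\frac{E\kappa}{n}.\tag{9}$$

Let $S$ be the forcing algebra and put $h=\mathcal L(S/I^{[t]}S)$. There are polynomials $v_1,\dots,v_h\in R[Z]$ such that, in $S/I^{[t]}S$,
$$Iv_j\subseteq(v_1,\dots,v_{j-1}),\qquad 1\in(v_1,\dots,v_h).$$
Introduce a variable $Z_0$. Let $V_j$ be the homogenization of $v_j$, and put $\Theta=uZ_0-\sum f_iZ_i$. Substitute $Z_i/Z_0$ for $Z_i$ in the finitely many polynomial identities expressing these containments, and clear denominators. We obtain an integer $E\ge1$ such that, in $(R/I^{[t]})[Z_0,Z]$,
$$Z_0^EIV_j\subseteq(V_1,\dots,V_{j-1},\Theta),\qquad Z_0^E\in(V_1,\dots,V_h,\Theta).$$

By (3), for each $n$ there are $z_i\in R^+$ with $c^{1/n}u\equiv\sum f_iz_i$ modulo $I^{[t]}R^+$. Evaluate at $Z_0=c^{1/n}$ and $Z_i=z_i$. Then $\Theta$ vanishes modulo $I^{[t]}R^+$, so Lemma 2.2 applies over $R^+$ with $\gamma=c^{E/n}$. Together with (9), it gives
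$$t^d\le h+(h+1)\frac{E\kappa}{n}.$$
The numbers $h$, $E$ and $\kappa$ do not depend on $n$, so $h\ge t^d$. The case $t=1$ shows that $IS\ne S$. Hence $x$ is a Q-sequence in $S$. ∎
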